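\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\En}{\textnormal{En}}
\newcommand{\weight}{\textnormal{weight}}

\begin{document}

\title[Algebraicity for patterns in binary trees]{A short proof of algebraicity for patterns in binary trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rowland showed that the generating function counting binary trees by their numbers of copies of finitely many contiguous patterns is algebraic.  We give a short proof that uses neither elimination theory nor the Jacobian criterion.  When each possible shape of the top few levels of a tree has its own variable, the usual equations can be solved for the variables, by one division each.  The theorem then comes down to the fact that $N+1$ rational functions of $N$ quantities are algebraically dependent.  The proof is constructive.
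\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

Words on a finite alphabet, counted by the occurrences of several contiguous subwords, have a rational generating function.  The reason is easy to give.  Sorting words by their first few letters produces a linear system, and the system is solved by inverting a matrix \cite[Section~4.7]{stanley1}.

For binary trees the corresponding result is due to Rowland \cite[Theorems~1 and~3]{rowland}: the generating function that records the number of vertices and the number of copies of each of several contiguous patterns is algebraic.  His proof builds a finite system of polynomial equations and removes the auxiliary unknowns with a Gr\"obner basis.  For avoidance, systems of this kind were later given for ternary trees by Gabriel, Peske, Pudwell, and Tay \cite{gppt}, and for plane trees with several types of vertices by Khoroshkin and Piontkovski \cite{kp} and Giraudo \cite{giraudo}.  Cherkasov and Piontkovski \cite{cp} describe the avoiding trees by an unambiguous grammar and apply the Chomsky--Sch\"utzenberger theorem \cite{cs}.

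Writing down a system is the easier half of these arguments.  One must still get from the system to a single \emph{nonzero} polynomial.  This point is left implicit in \cite{rowland}, and in general it needs an argument.  For example, the system $f = xfg$, $g = xg^2$ has a unique solution in power series, but eliminating $g$ leaves only $0 = 0$, because $g = 1/x$ satisfies both equations for every $f$.  The known remedies are general theorems on polynomial systems; see \cite{ks}, \cite{panholzer}, and \cite[Section~6.6]{stanley2}.  The shortest we know is to check that a Jacobian determinant is nonzero and apply the Jacobian criterion, whose proof uses transcendence bases and the extension of derivations to algebraic field extensions \cite[Chapter~VIII, \S5]{lang}.

The purpose of this paper is to prove Rowland's theorem without any theorem on polynomial systems.  We refine the count until there are as many variables as unknown series, and then solve the equations for the variables instead of the series.  The only algebra required is the following basic property of transcendence degree \cite[Chapter~VIII, \S1]{lang}.
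\begin{equation}\tag{$*$}\label{dependence}
	\parbox{.82\textwidth}{\emph{In a field generated over $\Q$ by $N$ elements, any $N+1$ elements satisfy a nonzero polynomial with rational coefficients.}}
\end{equation}

The separate ingredients are not new.  Trees are sorted by their top levels in \cite[Section~4.3]{rowland} and in \cite{kp,cp}, and earlier by Chyzak, Drmota, Klausner, and Kok \cite[Section~3.1]{cdkk}.  Giving each transition its own variable is customary in the transfer-matrix method \cite[Section~2.2]{mbm}.  Property~\eqref{dependence} is the familiar reason that the formal inverse of a polynomial map is algebraic, and extracting a lowest term is the standard way to specialize an algebraic series.  What we add is the observation that, once the variables are separated, these devices take the place of the general theory.

Section~\ref{definitions} states the theorem, and Section~\ref{small} shows the idea on small patterns.  The whole proof is in Section~\ref{proof}.  Since Rowland's proof is constructive, Section~\ref{algorithm} explains how ours also computes an equation; in doing so it proves the case of \eqref{dependence} that we use.

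\section{Definitions}\label{definitions}

\subsection{Trees and patterns}

A \emph{binary tree} is either a single vertex $\bullet$ or a tree $(A\,B)$ consisting of a root with binary trees $A$ and $B$ attached on the left and right.  The \emph{depth} of a vertex is its distance from the root, and the depth of a tree is that of its deepest vertex.  For a vertex $v$ of $T$, let $T_v$ be the tree formed by $v$ and all its descendants.

A \emph{pattern} is a binary tree in which some of the leaves are replaced by a blank $L$.  A tree \emph{matches} the pattern $p$ if it can be obtained by filling each blank of $p$ with a binary tree.  A \emph{copy} of $p$ in $T$ is a vertex $v$ such that $T_v$ matches $p$.  Thus copies may overlap, and every vertex is a copy of $L$.  The main case in \cite{rowland} is the one where all leaves of the pattern are blanks, but we do not need to assume this.

\subsection{Generating functions}

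Fix patterns $p_1, \dots, p_k$, not necessarily distinct, and put $p_0 = L$.  With $x = (x_0, \dots, x_k)$, their \emph{enumerating generating function} is
\[
	\En(x) = \sum_T \prod_{i=0}^k x_i^{\text{number of copies of $p_i$ in $T$}},
\]
where $T$ runs over all binary trees.  The exponent of $x_0$ is the number of vertices.

\begin{theorem}[Rowland]\label{main}
There is a nonzero polynomial $R \in \Q[x_0, \dots, x_k, Y]$ such that $R(x, \En(x)) = 0$.  That is, $\En(x)$ is algebraic.
\end{theorem}

This is Theorem~3 of \cite{rowland}, and the case $k = 1$ is Theorem~1 there.  We look at an example before giving the proof.

\section{Small patterns}\label{small}

Give a vertex the weight $z_0$ if it is a leaf.  Give any other vertex the weight $z_1$, $z_2$, $z_3$, or $z_4$ according as neither child, only the left child, only the right child, or both children have children of their own.  Weight a tree by the product over its vertices, and let $F_j$ be the total weight of the trees whose root has weight $z_j$.  Writing $G = F_1 + F_2 + F_3 + F_4$ and removing the root, we find
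\[
	F_0 = z_0, \quad F_1 = z_1 F_0^2, \quad F_2 = z_2 G F_0, \quad F_3 = z_3 F_0 G, \quad F_4 = z_4 G^2.
\]
As equations for the series, these are coupled and nonlinear.  As equations for the variables, they are solved at sight:
\[
	z_0 = F_0, \quad z_1 = \frac{F_1}{F_0^2}, \quad z_2 = \frac{F_2}{G F_0}, \quad z_3 = \frac{F_3}{F_0 G}, \quad z_4 = \frac{F_4}{G^2}.
\]
The six quantities $z_0, \dots, z_4$ and $F = F_0 + G$ are therefore rational functions of the five quantities $F_0, \dots, F_4$, and \eqref{dependence} guarantees a relation among them.  In this small case we can find one by adding the equations:
\[
	F = z_0 + z_1 z_0^2 + (z_2 + z_3) z_0 (F - z_0) + z_4 (F - z_0)^2.
\]
To count copies of $p_1 = ((L\,L)\,(L\,L))$, set $z_4 = x_0 x_1$ and all other $z_j = x_0$.  Then $F$ becomes $f = \En(x_0, x_1)$, and
\[
	x_0 x_1 f^2 - \big( 2 x_0^2 (x_1 - 1) + 1 \big) f + x_0^3 (x_1 - 1) + x_0 = 0,
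\]
in agreement with class~4.2 in the appendix of \cite{rowland}.

\section{Algebraicity}\label{proof}

\subsection{Enumerating with respect to crowns}\label{crowns}

Fix an integer $d \geq 1$ greater than the depth of every $p_i$.  The \emph{crown} $[T]$ of a binary tree $T$ is what remains when all vertices of depth greater than $d$ are deleted.  The crowns form a finite set $C$; let $N = |C|$.  Take variables $z = (z_c)_{c \in C}$, and define
\[
	\weight(T) = \prod_{v \in T} z_{[T_v]}, \qquad
	F_c = \sum_{[T] = c} \weight(T), \qquad
	F = \sum_{c \in C} F_c.
\]
The degree of $\weight(T)$ is the number of vertices of $T$, so these sums are power series in $z$.  Each $F_c$ is a nonempty sum of monomials, and hence is nonzero.

\begin{theorem}\label{generic}
There is a nonzero polynomial $P \in \Q[z, Y]$ such that $P(z, F) = 0$.
\end{theorem}

\begin{proof}
The only tree with crown $\bullet$ is $\bullet$.  Any other tree is $(A\,B)$ for a unique pair $A, B$; its crown $c$ is the crown of $([A]\,[B])$, and its weight is $z_c \, \weight(A) \, \weight(B)$.  Therefore
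\begin{equation}\label{root}
	F_c = z_c Q_c, \quad \text{where} \quad Q_\bullet = 1 \quad \text{and} \quad
	Q_c = \sum_{\substack{a, b \in C \\ [(a\,b)] = c}} F_a F_b \quad \text{for $c \neq \bullet$}.
\end{equation}
Since $F_c \neq 0$, we have $Q_c \neq 0$, and so $z_c = F_c / Q_c$ in the fraction field of $\Q[[z]]$.  The $N+1$ elements $F$ and $z_c$ ($c \in C$) thus lie in the field generated by the $N$ elements $F_c$.  Now apply \eqref{dependence}.
\end{proof}

\subsection{Enumerating with respect to the given patterns}\label{specializing}

It remains to specialize the variables without losing the polynomial.

\begin{proof}[Proof of Theorem~\ref{main}]
Whether a tree matches $p_i$ depends only on which of its vertices of depth less than $d$ are leaves.  So $T_v$ matches $p_i$ exactly when $[T_v]$ does, and consequently
\[
	\En(x) = F(m), \quad \text{where $m = (m_c)_{c \in C}$ and} \quad
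	m_c = \prod_{\substack{0 \leq i \leq k \\ \text{$c$ matches $p_i$}}} x_i.
\]
Because $P(m, Y)$ might be the zero polynomial, we substitute $z_c = m_c + u_c$ instead, with new variables $u_c$.  This is a valid substitution of power series, since $x_0$ divides each $m_c$.  Expand in monomials $u^\beta$:
\begin{equation}\label{expansion}
	P(m + u, Y) = \sum_\beta R_\beta(x, Y) \, u^\beta.
\end{equation}
This polynomial is nonzero, for at $x = 0$ it is $P(u, Y)$.  Choose $u^\alpha$ of least total degree with $R_\alpha \neq 0$.  Since $F(m + u)$ is $\En(x)$ plus terms of positive degree in $u$, the coefficient of $u^\alpha$ in the identity $P(m + u, F(m + u)) = 0$ reads
\[
	R_\alpha(x, \En(x)) = 0. \qedhere
\]
\end{proof}

\section{An algorithm}\label{algorithm}

The polynomial $R = R_\alpha$ is read off from $P$ by Equation~\eqref{expansion}, and $P$ can be found by linear algebra.  Take indeterminates $Z_c$ for $c \in C$, and let $q_c$ be the polynomial of degree at most $2$ obtained by writing $Z_a$ for each $F_a$ in the formula for $Q_c$.  Let $n = (2N+1)^N$, and form the $(n+1)^{N+1}$ polynomials
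\[
	H_{e,j} = \Big( \sum_{c \in C} Z_c \Big)^j \prod_{c \in C} Z_c^{e_c} q_c^{n - e_c}
	\qquad (0 \leq j \leq n, \ 0 \leq e_c \leq n).
\]
Each has degree at most $(2N+1) n$, so they lie in a vector space of dimension at most
\[
	\big( (2N+1) n + 1 \big)^N \leq (2N+1)^N (n+1)^N < (n+1)^{N+1}.
\]
Solving a linear system therefore gives rational numbers $\lambda_{e,j}$, not all zero, with $\sum \lambda_{e,j} H_{e,j} = 0$.  By Equation~\eqref{root}, setting $Z_c = F_c$ turns $H_{e,j}$ into $z^e F^j \prod_c Q_c^n$.  Cancelling the nonzero factor $\prod_c Q_c^n$ shows that
\[
	P(z, Y) = \sum_{e, j} \lambda_{e,j} \, z^e Y^j
\]
is a polynomial as in Theorem~\ref{generic}.  This count replaces the appeal to \eqref{dependence}, so the proof can be read with no field theory beyond fractions.

The linear system is very large, and $R$ need not be irreducible.  For computing the equation of a particular pattern, the smaller systems of \cite{rowland} remain the practical choice.

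\begin{thebibliography}{99}

\bibitem{mbm}
M. Bousquet-M\'elou, Rational and algebraic series in combinatorial enumeration, \emph{Proceedings of the International Congress of Mathematicians} (Madrid, 2006); arXiv:0805.0588.

\bibitem{cp}
A. T. Cherkasov and D. Piontkovski, Wilf classes of non-symmetric operads, \emph{Proceedings of ISSAC 2021}; arXiv:2105.08880.

\bibitem{cs}
N. Chomsky and M.-P. Sch\"utzenberger, The algebraic theory of context-free languages, \emph{Computer Programming and Formal Systems}, North-Holland, 1963, 118--161.

\bibitem{cdkk}
F. Chyzak, M. Drmota, T. Klausner, and G. Kok, The distribution of patterns in random trees, \emph{Combinatorics, Probability and Computing} \textbf{17} (2008) 21--59; arXiv:cs/0605019.

\bibitem{gppt}
N. Gabriel, K. Peske, L. Pudwell, and S. Tay, Pattern avoidance in ternary trees, \emph{Journal of Integer Sequences} \textbf{15} (2012); arXiv:1110.2225.

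\bibitem{giraudo}
S. Giraudo, Tree series and pattern avoidance in syntax trees, \emph{Journal of Combinatorial Theory, Series A} \textbf{176} (2020); arXiv:1903.00677.

\bibitem{kp}
A. Khoroshkin and D. Piontkovski, On generating series of finitely presented operads, \emph{Journal of Algebra} \textbf{426} (2015) 377--429; arXiv:1202.5170.

\bibitem{ks}
W. Kuich and A. Salomaa, \emph{Semirings, Automata, Languages}, Springer, 1986.

\bibitem{lang}
S. Lang, \emph{Algebra}, revised third edition, Springer, 2002.

\bibitem{panholzer}
A. Panholzer, Gr\"obner bases and the defining polynomial of a context-free grammar generating function, \emph{Journal of Automata, Languages and Combinatorics} \textbf{10} (2005) 79--97.

\bibitem{rowland}
E. S. Rowland, Pattern avoidance in binary trees, \emph{Journal of Combinatorial Theory, Series A} \textbf{117} (2010) 741--758; arXiv:0809.0488.

\bibitem{stanley1}
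R. P. Stanley, \emph{Enumerative Combinatorics}, volume 1, Cambridge University Press, 1997.

\bibitem{stanley2}
R. P. Stanley, \emph{Enumerative Combinatorics}, volume 2, Cambridge University Press, 1999.

\end{thebibliography}

\end{document}
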